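\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak m}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\core}{\operatorname{core}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\BS}{\mathrm{BS}}
\newcommand{\RG}{\mathbf R\Gamma}

\title{Cores and the scope of the Brian\c con--Skoda theorem}
\author{Claude}
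\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a regular local ring of dimension $d$, the core of an ideal $I$ contains the integral closure of $I^d$. This is the Brian\c con--Skoda theorem, and it is known to persist for rational singularities.

We determine exactly which Du Bois singularities, Cohen--Macaulay or not, satisfy this containment. We then prove that the full theorem, with the analytic spread in place of $d$, does not characterize rational singularities. It holds for all ideals in a complex threefold singularity that is not Cohen--Macaulay, while it fails for the same singularity in every positive characteristic. For certain fourfold singularities attached to abelian threefolds, it holds if and only if the abelian threefold is simple. The proofs rest on a single cohomological obstruction.

\medskip
\noindent\textit{Mathematics Subject Classification:} Primary 13B22, 14B05; Secondary 13A30, 13H10, 14K12.
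\end{abstract}

\section{Introduction}

An ideal $I$ of a Noetherian local ring $R$ usually has infinitely many reductions, that is, subideals $J$ with the same integral closure $\overline J=\overline I$. One would like to know which elements they all share. These elements form the \emph{core} of $I$, which goes back to D.~Rees and J.~Sally \cite{RS}. Its structure was investigated by A.~Corso, C.~Polini and B.~Ulrich \cite{CPU}, and colon formulas for it appear in \cite{HT,PU}. That theory is set in Cohen--Macaulay rings, or occasionally Buchsbaum rings.

The principal source of elements of the core is the Brian\c con--Skoda theorem \cite{BS,LS}. Let us say that $R$ satisfies $\BS_n$ if
\[
\overline{J^{\,n+k-1}}\subset J^k
\]
for every $n$-generated ideal $J$ and every $k\ge1$. We call $R$ a \emph{Brian\c con--Skoda ring} if it satisfies $\BS_n$ for all $n\geq 1$. Suppose the residue field is infinite and $d=\dim R$. Then $\BS_d$ yields $\overline{I^d}\subset\core(I)$ for all ideals $I$. In a Brian\c con--Skoda ring the exponent $d$ can be lowered to the analytic spread $\ell(I)$.

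J.~Lipman and B.~Teissier proved $\BS_d$ for pseudo-rational rings \cite{LT}. I.~Aberbach and C.~Huneke showed that excellent $F$-rational rings are Brian\c con--Skoda rings \cite{AH}. Recently L.~Ma, P.~McDonald, R.~R.G.\ and K.~Schwede did the same for birational derived splinters, and proved $\overline{J^{\,n+k}}\subset J^k$ for Du Bois singularities \cite{MMRS}. For complex varieties, the birational derived splinters are exactly the rational singularities (see \cite{Ko,Di}). Results in the converse direction, under Cohen--Macaulay or two-dimensional hypotheses, can be found in \cite{Li,OWY,Sh}.

This leaves several questions. Which singularities satisfy $\overline{I^d}\subset\core(I)$? Must a Brian\c con--Skoda ring be rational, or at least Cohen--Macaulay? Can such rings be recognized from the cohomology of a resolution? The first question is part of Huneke's problem of estimating the \emph{Brian\c con--Skoda number}, the least $b$ with $\overline{I^{\,b+k}}\subset I^k$ for all $I$ and $k\ge 1$ \cite{Hu}. We answer it for Du Bois singularities, and we answer the other two in the negative:

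\begin{description}
\item[(1)] The local ring at a point $x$ of a Du Bois variety of dimension $d\ge2$ satisfies $\overline{I^d}\subset\core(I)$ for all $I$ if and only if no section of its canonical module has a pole along a divisor centered at $x$ (Theorem~\ref{DB}). This determines the Brian\c con--Skoda number of every such ring (Corollary~\ref{number}).

\item[(2)] There is a three-dimensional normal isolated singularity over $\C$ that is a Brian\c con--Skoda ring but is not Cohen--Macaulay (Theorem~\ref{ruled}). The same construction fails $\BS_2$ in every positive characteristic (Proposition~\ref{charp}).

\item[(3)] For a cone over a finite quotient of an abelian variety $A$, the integers $n$ for which $\BS_n$ fails are determined by the abelian subvarieties of $A$ (Theorem~\ref{abelian}). In particular, there are four-dimensional singularities with the same higher direct images from a resolution that are Brian\c con--Skoda rings exactly when an associated abelian threefold is simple (Corollary~\ref{picard}).
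\end{description}

All three results come from a class $\delta(u)$, in the cohomology of a blowup, that obstructs the membership of $u\in\overline{J^{\,n+k-1}}$ in $J^k$ (Lemma~\ref{obstruction}). The complex defining this class is taken from \cite{MMRS}. So is the observation that all its terms but one lie in the ideal of the exceptional fiber. Our contribution is the analysis of the remaining term.

For (1) we show that the obstruction group embeds in the top local cohomology of $R$. Testing membership there is the idea of \cite{LT}, and it suffices by itself when $R$ is Cohen--Macaulay. For (2) and (3) we show that $\delta(u)$ comes from a variety of dimension $n-1$, a restriction that Hodge theory can exploit.

It is stated in \cite{Li} that every normal weakly rational singularity, Cohen--Macaulay or not, satisfies the Brian\c con--Skoda theorem and has Brian\c con--Skoda number $d-1$. With the usual meaning of weak rationality this is not correct: the number can be arbitrarily large already for $d=3$ (Example~\ref{segre}). For isolated Du Bois singularities the assertion about the number is true, and so is its converse (Corollary~\ref{number}).

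We do not obtain a formula for the core outside the Cohen--Macaulay case, and we do not treat the four questions posed in \cite{CPU}. Nor do we classify all Brian\c con--Skoda rings. We are left with the following problems:
\begin{description}
\item[(i)] Is every Brian\c con--Skoda ring essentially of finite type over $\C$ Du Bois?
\item[(ii)] Is there an excellent Brian\c con--Skoda ring of positive characteristic that is not a birational derived splinter?
\end{description}

\section{Definitions and preliminaries}

Varieties are irreducible and reduced. They are defined over $\C$ unless we say otherwise. We first record the elementary properties of the conditions $\BS_n$.

\begin{lemma}\label{elementary}
Let $(R,\m)$ be a Noetherian local domain of dimension $d\geq1$ with infinite residue field.
\begin{description}
\item[(a)] If $R$ satisfies $\BS_n$, then $\overline{I^n}\subset\core(I)$ whenever $\ell(I)\le n$.
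\item[(b)] If $\overline{Q^{\,d+k-1}}\subset Q^k$ for every parameter ideal $Q$, then $\overline{I^{\,d+k-1}}\subset I^k$ for every ideal $I$.
\item[(c)] $R$ satisfies $\BS_1$ if and only if $R$ is normal.
\end{description}
\end{lemma}

\begin{proof}
Every reduction of $I$ contains an $n$-generated reduction $J$, and $\overline{I^n}=\overline{J^n}\subset J$. This proves (a). For (b), let $I$ be proper and let $Q$ be a minimal reduction of $I+\m^t$. Then
\[
\overline{I^{\,d+k-1}}\subset\overline{Q^{\,d+k-1}}\subset Q^k\subset I^k+\m^t .
\]
Now let $t$ grow and use Krull's intersection theorem. Finally, $\BS_1$ says that principal ideals are integrally closed, which gives (c).
\end{proof}

Besides resolution of singularities and Grauert--Riemenschneider vanishing, we use three facts.

\begin{description}
\item[(F1)] Let $X$ be a proper closed subvariety of a smooth variety $M$. Let $\pi\colon\widetilde M\to M$ be a log resolution of $X$ that is an isomorphism outside $X$, and let $F$ be the reduced preimage of $X$. Then $X$ is \emph{Du Bois} if and only if $\cO_X\to\mathbf R\pi_*\cO_F$ is a quasi-isomorphism \cite{Sc}. Log canonical singularities are Du Bois \cite{KK}.

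\item[(F2)] Let $\pi\colon\widetilde M\to M$ be a projective morphism with $\widetilde M$ smooth, and let $Z$ be a reduced simple normal crossing divisor on $\widetilde M$. The support of a nonzero local section of $R^j\pi_*\omega_{\widetilde M}(Z)$ contains the image of a stratum of $(\widetilde M,Z)$ (\cite{Am}, \cite[Theorem 6.3]{Fu}). The strata are $\widetilde M$ itself and the components of intersections of components of $Z$.

\item[(F3)] Let $Z$ be a scheme of pure dimension $e$, proper over a variety $X$. Base change it to the local ring of a closed point $x\in X$, and let $E$ be the closed fiber. By Grothendieck and local duality, $H^e_E(Z,\cO_Z)$ is the Matlis dual of $H^0(Z,\omega_Z)$. If $Z$ is Cohen--Macaulay, then $H^i_E(Z,\cO_Z)$ is the Matlis dual of $H^{e-i}(Z,\omega_Z)$ for all $i$.
\end{description}

Let $V$ be a normal projective variety of positive dimension, $H$ an ample line bundle on $V$, and $S=\bigoplus_{j\ge0}H^0(V,H^j)$. By the \emph{cone} over $(V,H)$ we mean the normal local domain $(R,\m)$ obtained by localizing $S$ at its homogeneous maximal ideal. One has
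\[
H^{i+1}_\m(R)=\bigoplus_{j\in\mathbb Z}H^i(V,H^j)\qquad\text{for } i\ge1 .
\]
The \emph{standard model} $Y$ of $R$ is the base change to $R$ of $\Spec_V\bigoplus_{j\geq0}H^j$. It is projective over $R$ and is an isomorphism over the punctured spectrum. Its reduced closed fiber is the zero section $V$, and $\cO_Y(-V)|_V=H$.

\section{The obstruction}

Fix $n\ge2$ and $k\ge1$. The ideal $(T_1,\dots,T_n)^k$ of $\C[T_1,\dots,T_n]$ has a linear free resolution of length $n-1$, with ranks $b_1,\dots,b_n$ say \cite{BE}. On $\PP^{n-1}$ it gives an exact sequence of vector bundles
\begin{equation}\label{universal}
0\to\cO^{\oplus b_n}\to\cO(1)^{\oplus b_{n-1}}\to\cdots\to\cO(n-1)^{\oplus b_1}\to\cO(n+k-1)\to0 .
\end{equation}
It stays exact under pullback along any morphism $\phi\colon Z\to\PP^{n-1}$. Hence there is an iterated connecting homomorphism
\[
\delta\colon H^0\bigl(Z,\phi^*\cO(n+k-1)\bigr)\longrightarrow H^{n-1}(Z,\cO_Z)^{\oplus b_n},
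\]
which commutes with pullback along morphisms $Z'\to Z$.

Now let $(R,\m)$ be a Noetherian local $\C$-algebra and $J=(a_1,\dots,a_n)\subset\m$. Let $Z$ be a Noetherian $R$-scheme on which $\cL=J\cO_Z$ is invertible. We take $\phi=[a_1:\dots:a_n]$, so that $\phi^*\cO(1)=\cL$.

\begin{lemma}\label{obstruction}
Assume there are an ideal sheaf $\cM\supset\m\cO_Z$ and a morphism $\tau\colon\RG(Z,\cM)\to R$ in the derived category of $R$ such that $H^0(\tau)(v|_Z)=v$ for all $v\in\m$. Let $u\in\m$ be an element whose image lies in $H^0(Z,\cL^{n+k-1})$. If $\delta(u)=0$, then $u\in J^k$.
\end{lemma}

\begin{proof}
The pullback of \eqref{universal} shows that $\cL^{n+k-1}$ is quasi-isomorphic to
\[
\cO_Z^{\oplus b_n}\to\cL^{\oplus b_{n-1}}\to\cdots\to(\cL^{n-1})^{\oplus b_1},
\]
with the last term in degree zero. Let $\mathcal G$ be the subcomplex obtained by omitting the first term. The sequence
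\[
\mathbb H^0(Z,\mathcal G)\longrightarrow H^0(Z,\cL^{n+k-1})\stackrel{\delta}{\longrightarrow}H^{n-1}(Z,\cO_Z)^{\oplus b_n}
\]
is exact, so $u$ is the image of some $\xi\in\mathbb H^0(Z,\mathcal G)$.

Substituting $a_i$ for $T_i$ in the linear resolution gives a complex $\mathbb F=(R^{b_{n-1}}\to\cdots\to R^{b_1})$. It comes with an augmentation $\epsilon\colon\mathbb F\to R$ whose image is $J^k$. Since $\cL^j\subset\cM$ for all $j\ge1$, the complex $\mathcal G$ is a subcomplex of $\mathbb F\otimes_R\cM$, compatibly with the augmentations. We obtain a commutative diagram
\[
\begin{array}{ccccc}
\RG(Z,\mathcal G)&\longrightarrow&\mathbb F\otimes_R\RG(Z,\cM)&\stackrel{1\otimes\tau}{\longrightarrow}&\mathbb F\\[2pt]
\big\downarrow&&\big\downarrow&&\big\downarrow{\scriptstyle\epsilon}\\[2pt]
\RG(Z,\cL^{n+k-1})&\longrightarrow&\RG(Z,\cM)&\stackrel{\tau}{\longrightarrow}&R .
\end{array}
\]
Going down and then across sends $\xi$ to $u$. Going across and then down sends it into $J^k$.
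\end{proof}

\section{Du Bois singularities and the size of the core}

The aim of this section is Theorem~\ref{DB}. Lemma~\ref{poles} interprets its hypothesis on an arbitrary variety, and Lemma~\ref{model} supplies a scheme to which Lemma~\ref{obstruction} applies.

Throughout, $X$ is a variety of dimension $d\ge2$, not necessarily normal, and $x\in X$ is a closed point. We write $(R,\m)=\cO_{X,x}$ and $U=\Spec R\setminus\{\m\}$. Elements of the canonical module $\omega_R$ are regarded as rational $d$-forms. We say that $\omega_R$ \emph{has no poles over $x$} if none of these forms has a pole along a prime divisor over $X$ whose center is $x$.

\begin{lemma}\label{poles}
The following are equivalent:
\begin{description}
\item[(a)] $\omega_R$ has no poles over $x$;
\item[(b)] for every blowup $Y$ of an $\m$-primary ideal, the map $H^{d-1}(Y,\cO_Y)\to H^{d-1}(U,\cO_U)$ is zero.
\end{description}
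They hold if $\overline{I^d}\subset\core(I)$ for every $\m$-primary ideal $I$.
\end{lemma}

\begin{proof}
Let $E$ be the closed fiber of $Y$. In the exact sequence
\[
H^{d-1}(Y,\cO_Y)\longrightarrow H^{d-1}(U,\cO_U)=H^d_\m(R)\longrightarrow H^d_E(Y,\cO_Y),
\]
the second map is Matlis dual to the inclusion $H^0(Y,\omega_Y)\subset\omega_R$, by (F3). So (b) means that this inclusion is an equality for every $Y$.

Assume (a). The sheaf $\omega_Y$ contains the direct image of the canonical sheaf of the normalization of $Y$. Hence an element of $\omega_R$ lies in $\omega_Y$ at the generic points of $E$. It does so on $U$ as well, and therefore everywhere, because $\omega_Y$ satisfies $S_2$. This gives (b).

Conversely, take a prime divisor with center $x$ and blow up its center repeatedly. After finitely many steps its valuation ring is a local ring of the resulting scheme \cite[Lemma 2.45]{KM}. That scheme is the blowup $Y$ of an $\m$-primary ideal, and sections of $\omega_Y$ have no pole along the divisor. Thus (b) implies (a).

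For the last assertion, let $Y$ be the blowup of $I$ and let $(a_1,\dots,a_d)$ be a reduction of $I$. The affine charts defined by the $a_i$ cover $Y$. So every class in $H^{d-1}(Y,\cO_Y)$ is represented by a \v Cech cocycle $u/(a_1\cdots a_d)^t$ with $u\in I^{dt}$. By assumption $u\in\core(I^t)\subset(a_1^t,\dots,a_d^t)$. Hence this cocycle is a coboundary on $U$.
\end{proof}

\begin{lemma}\label{model}
Assume that $X$ is Du Bois, and let $J$ be an $\m$-primary ideal. There is a proper $R$-scheme $Z$ with the following properties:
\begin{description}
\item[(a)] $\cL=J\cO_Z$ is invertible, and $\overline{J^N}\cO_Z\subset\cL^N$ for all $N$;
\item[(b)] there exist $\cM$ and $\tau$ as in Lemma~\ref{obstruction};
\item[(c)] if $Z_U$ is the preimage of $U$, then pullback identifies $H^{d-1}(U,\cO_U)$ with $H^{d-1}(Z_U,\cO_{Z_U})$;
\item[(d)] the restriction $H^{d-1}(Z,\cO_Z)\to H^{d-1}(Z_U,\cO_{Z_U})$ is injective.
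\end{description}
\end{lemma}

\begin{proof}
Shrink $X$ and embed it in a smooth affine variety $M$ with $\dim M>d$. Let $\mathfrak a\subset\cO_M$ be the preimage of $J$; its zero set is $\{x\}$. Choose a projective log resolution $\pi\colon\widetilde M\to M$ of the product of $\mathfrak a$ and the ideal of $X$, which is an isomorphism outside $X$.

Write the reduced preimage of $X$ as $F=Z+F_x$, where $F_x$ is the reduced preimage of $x$, and put $E=Z\cap F_x$. Since $F$ has simple normal crossings, no stratum of $(\widetilde M,Z)$ lies in $F_x$. Moreover $Z$ is Gorenstein, and it is smooth at the generic points of $E$. We now base change to the local ring of $x$ and keep the notation.

(a) The ideal $J\cO_Z=\mathfrak a\cO_Z$ is invertible and defines a divisor supported on $E$. Let $g$ be a local generator and $u\in\overline{J^N}$. The function $u/g^N$ is integral over $\cO_Z$ and regular away from $E$. It is regular at the generic points of $E$, where $Z$ is normal. As $Z$ satisfies $S_2$, it is regular everywhere.

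(b) Take $\cM=\cO_Z(-E)$. This sheaf is isomorphic to the ideal of $F_x$ in $\cO_F$. By (F1) we may take for $\tau$ the induced map $\RG(Z,\cM)\to\RG(F,\cO_F)\simeq R$.

(c) Over $U$ the schemes $Z$ and $F$ coincide, so this follows from (F1). We also see that $H^{d-1}(Z,\cO_Z)$ has finite length, since $d-1\geq1$.

(d) The kernel is the image of $H^{d-1}_E(Z,\cO_Z)$. By (F3) this module is the Matlis dual of $H^j(Z,\omega_Z)$, where $j=\dim M-d\ge1$. Adjunction and Grauert--Riemenschneider vanishing give
\[
R^j\pi_*\omega_Z\simeq R^j\pi_*\omega_{\widetilde M}(Z).
\]
No stratum of $(\widetilde M,Z)$ maps to $x$, so by (F2) this sheaf has no nonzero section supported at $x$. Hence some $f\in\m$ acts injectively on $H^j(Z,\omega_Z)$, and therefore surjectively on $H^{d-1}_E(Z,\cO_Z)$. The kernel in question is thus a module of finite length on which $f$ acts surjectively. It vanishes by Nakayama's Lemma.
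\end{proof}

\begin{theorem}\label{DB}
Let $R$ be the local ring at a closed point $x$ of a Du Bois variety of dimension $d\ge2$. The following are equivalent:
\begin{description}
\item[(a)] $R$ satisfies $\BS_d$;
\item[(b)] $\overline{I^d}\subset\core(I)$ for every ideal $I$;
\item[(c)] $\omega_R$ has no poles over $x$.
\end{description}
\end{theorem}

\begin{proof}
Lemma~\ref{elementary}(a) shows that (a) implies (b), and Lemma~\ref{poles} shows that (b) implies (c).

Assume (c). By Lemma~\ref{elementary}(b) it suffices to treat a parameter ideal $J=(a_1,\dots,a_d)$. Put $N=d+k-1$ and let $u\in\overline{J^N}$. Let $Y$ be the blowup of the $\m$-primary ideal $J\cdot(J^N,u)$. On $Y$ both factors become invertible. Since $J^N$ is a reduction of $(J^N,u)$, it follows that $u$ is a section of $(J\cO_Y)^N$.

Thus the class $\delta(u)$ formed on $U$ is the restriction of the class formed on $Y$. It vanishes by Lemma~\ref{poles}.

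Now take $Z$ as in Lemma~\ref{model}. The class $\delta(u)$ formed on $Z$ restricts on $Z_U$ to the pullback of the class formed on $U$, which is zero. By Lemma~\ref{model}(d) it is itself zero. Lemma~\ref{obstruction} gives $u\in J^k$.
\end{proof}

\begin{corollary}\label{number}
In the setting of Theorem~\ref{DB}, the Brian\c con--Skoda number of $R$ is $d-1$ if $\omega_R$ has no poles over $x$, and $d$ otherwise. In particular:
\begin{description}
\item[(a)] if $R$ is a normal isolated singularity with resolution $Y$, then the number is $d-1$ if and only if $H^{d-1}(Y,\cO_Y)=0$, that is, if and only if $R$ is weakly rational;
\item[(b)] if $X$ is log canonical and $K_X$ is Cartier, then the number is $d-1$ if and only if $\{x\}$ is not a log canonical center.
\end{description}
\end{corollary}

\begin{proof}
The number is at most $d$ by \cite[Corollary B]{MMRS}. For a system of parameters $a_1,\dots,a_d$, the element $(a_1\cdots a_d)^{d-1}$ is integral over $(a_1^d,\dots,a_d^d)^{d-1}$. It does not lie in $(a_1^d,\dots,a_d^d)$, by the monomial theorem \cite{Ho}. So the number is at least $d-1$. By Lemma~\ref{elementary}(b), it equals $d-1$ exactly when $\BS_d$ holds, and Theorem~\ref{DB} applies.

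In (a), every blowup of an $\m$-primary ideal is dominated by a resolution that is again such a blowup. The module $H^{d-1}(Y,\cO_Y)$ does not depend on the resolution. It injects into $H^{d-1}(U,\cO_U)$ by (F3) and Grauert--Riemenschneider vanishing. So its vanishing is equivalent to Lemma~\ref{poles}(b).

In (b), a generator of $\omega_R$ has a pole along a divisor if and only if that divisor has discrepancy $-1$.
\end{proof}

Part (b) shows, for instance, that the product of a line with the cone over a smooth plane cubic satisfies $\BS_3$ at every closed point, although it is not weakly rational. On the other hand, the Du Bois hypothesis cannot be removed from Theorem~\ref{DB}.

\begin{example}\label{segre}
Let $C\subset\PP^2$ be the curve $y_0^e+y_1^e+y_2^e=0$ with $e\ge4$, and let $s_0,s_1$ be coordinates on $\PP^1$. Let $R$ be the cone over $(C\times\PP^1,\cO(1,1))$, a normal isolated singularity of dimension three. Its standard model $Y$ is a resolution, and $H^2(Y,\cO_Y)=0$ because $H^2(C\times\PP^1,\cO(j,j))=0$ for $j\geq0$. Thus $R$ is weakly rational and $\omega_R$ has no poles over the vertex.

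Let $J=(s_0y_0,s_0y_1)$. Then $s_0y_2\in\overline J$. Setting $s_0=1$ and $s_1=0$ maps $R$ to the cone over $C$, where $y_2^{e-1}\notin(y_0,y_1)$. Hence
\[
(s_0y_2)^{e-1}\in\overline{J^{e-1}}\setminus J ,
\]
and the Brian\c con--Skoda number of $R$ is at least $e-1$. By faithful flatness, the same holds for the analytic and the complete local ring.
\end{example}

\section{Cones and the analytic spread}

We turn to $\BS_n$ for $n<d$. Proposition~\ref{positive} gives a sufficient condition for it and Proposition~\ref{negative} a way to violate it. Theorems~\ref{ruled} and~\ref{abelian} then follow.

Let $V$ be a projective variety with rational singularities, and let $H$ be an ample line bundle such that
\begin{equation}\label{vanishing}
H^i(V,H^j)=0\qquad\text{for all } i,j\geq1 .
\end{equation}
Let $R$ be the cone and $Y$ its standard model, which has rational singularities. Given a nonzero ideal $J\subset\m$, choose a projective resolution $\rho\colon Z\to Y$ on which $\cL=J\cO_Z$ is invertible. Since $Z$ is normal, $\overline{J^N}\cO_Z\subset\cL^N$ for all $N$.

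By \eqref{vanishing} and the projection formula, the ideal $\cM=\rho^*\cO_Y(-V)$ satisfies $\RG(Z,\cM)\simeq\m$. So Lemma~\ref{obstruction} applies to $Z$. For the same reasons, pullback along $Z\to Y\to V$ gives
\begin{equation}\label{identify}
H^i(Z,\cO_Z)=H^i(Y,\cO_Y)=H^i(V,\cO_V)\qquad\text{for } i\geq1 .
\end{equation}

Call a class $\eta\in H^r(V,\cO_V)$ \emph{induced} if there are a projective resolution $\widetilde V\to V$ and a surjective morphism $\widetilde V\to B$, with $B$ smooth and projective of dimension $r$, such that the pullback of $\eta$ to $\widetilde V$ comes from $H^r(B,\cO_B)$.

\begin{proposition}\label{positive}
Let $n\geq2$. If $H^{n-1}(V,\cO_V)$ contains no nonzero induced class, then $R$ satisfies $\BS_n$.
\end{proposition}

\begin{proof}
We may assume $0\neq J=(a_1,\dots,a_n)\subset\m$. Let $u\in\overline{J^{\,n+k-1}}$. Let $\widetilde V$ be a projective resolution of the strict transform of $V$ in $Z$. Let $\widetilde V\to B_0\to\PP^{n-1}$ be the Stein factorization of $\phi|_{\widetilde V}$.

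Restrict $u$ to $\widetilde V$ as a section of the line bundle $\phi^*\cO(n+k-1)$. This section descends to $B_0$. Hence $\delta(u)|_{\widetilde V}$ is pulled back from $H^{n-1}(B_0,\cO_{B_0})^{\oplus b_n}$.

Under \eqref{identify}, restriction from $Z$ to $\widetilde V$ is the pullback $H^{n-1}(V,\cO_V)\to H^{n-1}(\widetilde V,\cO_{\widetilde V})$, which is an isomorphism. If $\dim B_0<n-1$, we conclude that $\delta(u)=0$. Otherwise we replace $B_0$ by a resolution and $\widetilde V$ by a higher model, and find that every component of $\delta(u)$ is induced. So $\delta(u)=0$ in this case too, and $u\in J^k$ by Lemma~\ref{obstruction}.
\end{proof}

The next result holds over any algebraically closed field $\Bbbk$ and does not need \eqref{vanishing}.

\begin{proposition}\label{negative}
Let $V$ be a normal projective variety over $\Bbbk$ and $H$ an ample line bundle. Let $f\colon V\to B$ be a morphism to a normal projective variety of dimension $n-1\geq1$ with $H^{n-1}(B,\cO_B)\neq0$. Let $T\subset V$ be a closed subvariety that is finite and surjective over $B$, of degree invertible in $\Bbbk$. Assume that, for some ample line bundle $M$ on $B$ and some $e\geq1$, there is a section $\sigma$ of $H^e\otimes f^*M^{-1}$ without zeros on $T$. Then the cone over $(V,H)$ fails $\BS_n$.
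\end{proposition}

\begin{proof}
Passing to powers, we may assume that $M$ is very ample and that $H^i(B,M^j)=0$ for $i,j\ge1$. Choose sections $t_1,\dots,t_n$ of $M$ without common zeros. Their Koszul complex gives
\[
H^0(B,M^n)\Big/\sum_it_iH^0(B,M^{n-1})\ \simeq\ H^{n-1}(B,\cO_B)\neq0 .
\]
Let $t\in H^0(B,M^n)$ have nonzero class. Put $a_i=\sigma f^*t_i$, $J=(a_1,\dots,a_n)$ and $u=\sigma^nf^*t$.

The section ring of $M$ is finite over $\Bbbk[t_1,\dots,t_n]$, so $t$ is integral over $(t_1,\dots,t_n)^n$. Applying the ring homomorphism that sends $v\in H^0(B,M^j)$ to $\sigma^jf^*v$, we get $u\in\overline{J^n}$.

Suppose $u\in J$. By homogeneity, $u=\sum a_iw_i$ with $w_i\in H^0(V,H^{e(n-1)})$. Restricting to $T$ and dividing by $\sigma^n$ gives $f^*t=\sum(f^*t_i)w_i'$ with $w_i'\in H^0(T,f^*M^{n-1})$. The normalized trace of $T\to B$ then puts $t$ in $\sum t_iH^0(B,M^{n-1})$, a contradiction.
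\end{proof}

Our first example is a cone over a surface that goes back to Serre (see \cite{Ha}). Let $W$ be an elliptic curve and let
\[
0\longrightarrow\cO_W\stackrel{s}{\longrightarrow}\cF\longrightarrow\cO_W\longrightarrow0
\]
be the nonsplit extension. Let $q\colon V=\PP(\cF)\to W$ be the ruled surface, with $q_*\cO_V(c)=\Sym^c\cF$. Fix an ample line bundle $\mathcal N$ on $W$ and put $H=\cO_V(1)\otimes q^*\mathcal N$. It is ample, because $\cF\otimes\mathcal N$ is an extension of ample line bundles. In characteristic zero, $\Sym^c\cF$ is Atiyah's indecomposable bundle of rank $c+1$, and its space of global sections is spanned by $s^c$ \cite[Theorems 5 and 9]{At}.

\begin{lemma}\label{serre}
Over $\C$, let $C$ be an effective divisor on $V$.
\begin{description}
\item[(a)] $H^i(V,\cO_V(C)\otimes H^j)=0$ for all $i,j\geq1$.
\item[(b)] If $C\neq0$, the map $H^1(V,\cO_V)\to H^1(V,\cO_V(C))$ is zero.
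\end{description}
\end{lemma}

\begin{proof}
Write $\cO_V(C)=\cO_V(c)\otimes q^*Q$ with $c\geq0$. Its cohomology is that of $\Sym^c\cF\otimes Q$, an iterated extension of copies of $Q$. As this bundle has a section, either $\deg Q>0$ or $Q\simeq\cO_W$. Twisting by $H^j$ gives an iterated extension of line bundles of positive degree, which proves (a).

In (b) the target is zero if $\deg Q>0$. Otherwise $c\geq1$ and $C$ is defined by $s^c$. The map then factors through $s\colon H^1(W,\cO_W)\to H^1(W,\cF)$. This last map is zero, because the extension does not split and $h^1(W,\cO_W)=1$.
\end{proof}

\begin{theorem}\label{ruled}
Over $\C$, the cone $R$ over $(V,H)$ is a normal isolated singularity of dimension three and depth two, and it is a Brian\c con--Skoda ring. In particular $\overline{I^{\ell(I)}}\subset\core(I)$ for every nonzero proper ideal $I$, although $R$ is neither Cohen--Macaulay nor rational.
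\end{theorem}

\begin{proof}
The surface $V$ is smooth and $H^2_\m(R)\supset H^1(V,\cO_V)\neq0$, which gives the first assertions. Lemma~\ref{serre}(a) with $C=0$ is \eqref{vanishing}. The ring $R$ satisfies $\BS_1$ because it is normal. It satisfies $\BS_n$ for $n\geq3$ by Proposition~\ref{positive}, because $H^{n-1}(V,\cO_V)=0$.

It remains to prove $\BS_2$. Let $0\neq J=(a_1,a_2)\subset\m$ and $u\in\overline{J^{k+1}}$. On the regular scheme $Y$ write
\[
J\cO_Y=\cO_Y(-eV-D)\cdot\mathfrak b .
\]
Here $e\geq1$, $D$ is an effective divisor not containing $V$, and the zero set of $\mathfrak b$ has codimension at least two.

\smallskip
\emph{Case $D=0$.} Regard $a_1,a_2$ as sections of $\cO_Y(-eV)$. Choose a $\C$-linear combination $b$ of them that does not vanish identically on $V$, and let $\Gamma$ be its divisor on $Y$. Then $\Gamma\cap V$ belongs to $|H^e|$, so it has a component $C$ that dominates $W$.

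Let $Z_b$ be the zero set of $b$ as a section of $\cL$; it is a fiber of $\phi\colon Z\to\PP^1$. The closed set $\rho(Z_b)$ contains the complement in $\Gamma$ of the zero set of $\mathfrak b$. That complement is dense in $\Gamma$, so $\rho(Z_b)\supset C$. Hence there is a smooth projective curve $\widetilde C$ with a morphism to $Z_b$ such that $\widetilde C\to W$ is surjective.

As $\phi$ is constant on $\widetilde C$, the pullback of \eqref{universal} to $\widetilde C$ splits, and $\delta(u)|_{\widetilde C}=0$. But $H^1(Z,\cO_Z)=H^1(W,\cO_W)$ by \eqref{identify}, and this space injects into $H^1(\widetilde C,\cO_{\widetilde C})$ by the trace. So $\delta(u)=0$, and $u\in J^k$ by Lemma~\ref{obstruction}.

\smallskip
\emph{Case $D\neq0$.} Since $Y$ is proper over the local ring $R$, the divisor $D$ meets $V$. So $C=D|_V$ is a nonzero effective divisor. We have $\cO_Y(D-jV)|_V=\cO_V(C)\otimes H^j$. Lemma~\ref{serre}(a) and the theorem on formal functions therefore give $H^1(Y,\cO_Y(D-V))=0$. Thus $H^1(Y,\cO_Y(D))$ injects into $H^1(V,\cO_V(C))$, and by Lemma~\ref{serre}(b) the map
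\[
H^1(Y,\cO_Y)\longrightarrow H^1(Y,\cO_Y(D))
\]
is zero. The inclusion $\cO_Z\subset\cL^{-1}$ factors through $\rho^*\cO_Y(D)$. By \eqref{identify}, the map $H^1(Z,\cO_Z)\to H^1(Z,\cL^{-1})$ is zero as well.

The pullback of \eqref{universal} is the top row of the commutative diagram of inclusions
\[
\begin{array}{ccccccccc}
0&\to&\cO_Z^{\oplus k}&\to&\cL^{\oplus(k+1)}&\to&\cL^{k+1}&\to&0\\
&&\downarrow&&\downarrow&&\downarrow\\
0&\to&(\cL^{-1})^{\oplus k}&\to&\cO_Z^{\oplus(k+1)}&\to&\cL^k&\to&0 ,
\end{array}
\]
whose rows are exact. The connecting map of the bottom row sends $u$ to the image of $\delta(u)$, which is zero. So $u$ lifts to $H^0(Z,\cO_Z)^{k+1}=R^{k+1}$, that is, $u\in J^k$.
\end{proof}

Dimension three is the smallest possible. A two-dimensional Brian\c con--Skoda local ring of a complex variety is normal, and it is rational by Lemma~\ref{poles} and the proof of Corollary~\ref{number}(a).

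For quotients of abelian varieties, Propositions~\ref{positive} and~\ref{negative} together cover all cases.

\begin{theorem}\label{abelian}
Let $A\neq 0$ be a complex abelian variety and $G$ a finite group of automorphisms of $A$ fixing the origin. Let $R$ be the cone over $V=A/G$ with respect to any ample line bundle $H$, and let $n\geq2$. Then $R$ fails $\BS_n$ if and only if $A$ has a $G$-stable abelian subvariety $K$ of codimension $n-1$ such that $G$ acts trivially on $H^0(A/K,\Omega^{n-1})$.
\end{theorem}

\begin{proof}
Put $r=n-1$ and let $L$ be the pullback of $H$ to $A$. The variety $V$ has quotient singularities, hence rational singularities. Also $H^i(V,H^j)=H^i(A,L^j)^G$, so \eqref{vanishing} holds.

Suppose $\BS_n$ fails. By Proposition~\ref{positive} there is a nonzero induced class $\eta\in H^r(A,\cO_A)^G$. So there are a smooth projective variety $\widetilde A$, birational over $A$, and a surjection $h\colon\widetilde A\to B$ with $B$ smooth of dimension $r$, such that $\eta$ on $\widetilde A$ comes from $B$. By Hodge symmetry, $\omega=\overline\eta$ is a nonzero $G$-invariant holomorphic $r$-form on $A$ whose pullback to $\widetilde A$ is $h^*$ of an $r$-form on $B$.

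Since $\omega$ is translation invariant, its kernel
\[
\Lambda=\{v\in\operatorname{Lie}A\mid\iota_v\omega=0\}
\]
is the same at every point. At a general point it is the tangent space to the fiber of $h$. Thus the image in $A$ of a component of a general fiber is a closed subvariety $\Phi$ of codimension $r$ whose tangent space is $\Lambda$ on a dense open set. Then $\Phi$ contains an open piece of a translate of $\exp\Lambda$, and hence, by analytic continuation, the whole translate.

Consequently $\Phi$ contains a translate of the Zariski closure $K$ of $\exp\Lambda$, which is an abelian subvariety. Comparing dimensions gives $\operatorname{Lie}K=\Lambda$. So $K$ is $G$-stable of codimension $r$, and $\omega$ descends to a nonzero invariant $r$-form on $A/K$.

Conversely, let $K$ be given. Let $K'$ be its complementary subvariety with respect to $L$ \cite[Section 5.3]{BL}; it is $G$-stable too. The isogeny $A\to A/K\times A/K'$ induces an isomorphism on $\Pic\otimes\mathbb Q$. As $K$ and $K'$ are orthogonal for $L$, the class of $L$ in $\Pic(A)\otimes\mathbb Q$ is the sum of the pullbacks of two ample classes, one on $A/K$ and one on $A/K'$. These classes are unique, hence $G$-invariant. By taking norms, they descend to $B=(A/K)/G$ and $B'=(A/K')/G$.

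Let $f\colon V\to B$ and $f'\colon V\to B'$ be the natural maps. Since $\Pic(V)\otimes\mathbb Q$ injects into $\Pic(A)\otimes\mathbb Q$, we obtain
\[
H^e\simeq f^*M\otimes f'^*M'
\]
for some $e\geq1$ and very ample line bundles $M$ and $M'$. The image $T$ of $K'$ in $V$ is finite and surjective over $B$, and $f'(T)$ is a point. Let $\sigma$ be the pullback of a section of $M'$ that does not vanish at this point. Since $H^r(B,\cO_B)=H^r(A/K,\cO_{A/K})^G\neq0$, Proposition~\ref{negative} shows that $\BS_n$ fails.
\end{proof}

\begin{corollary}\label{picard}
Let $\zeta=e^{2\pi i/3}$. Let $A$ be a complex abelian threefold with an automorphism $g$ whose eigenvalues on $\operatorname{Lie}A$ are $\zeta,\zeta,\zeta^2$. Let $R$ be any cone over $A/\langle g\rangle$. Then $R$ has dimension four and depth three, and $R$ is a Brian\c con--Skoda ring if and only if $A$ is simple.
\end{corollary}

\begin{proof}
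The spaces of invariant holomorphic forms of degrees $1,2,3$ have dimensions $0,2,0$. This gives the depth, since $H^i(A,L^j)=0$ for $j\ne0$ and $i=1,2$. By Theorem~\ref{abelian} and normality, $R$ fails to be a Brian\c con--Skoda ring if and only if $A$ contains a $g$-stable elliptic curve with eigenvalue $\zeta$. A simple $A$ contains none.

If $A$ is not simple, it contains an elliptic curve $C$. Since $g^2+g+1=0$, the subvariety $C+gC$ is $g$-stable, of dimension one or two. Together with its complement for an invariant polarization, it gives a stable elliptic curve $K$ and a stable complementary surface $K'$. If $K$ has eigenvalue $\zeta$, we are done. Otherwise $g$ acts on $\operatorname{Lie}K'$ as the scalar $\zeta$. Then any rank one $\mathbb Z[\zeta]$-submodule of $H_1(K',\mathbb Z)$ spans a complex line, and this line defines the required curve.
\end{proof}

\section{Remarks on families}

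In this section we show that the Brian\c con--Skoda property behaves badly both under variation of moduli and under reduction modulo primes.

\begin{remark}
Both cases of Corollary~\ref{picard} occur densely in one family. Equip $\C^3\supset\mathbb Z[\zeta]^3$ with the Hermitian form $\operatorname{diag}(1,1,-1)$. For a negative line $z\subset\C^3$, use the complex structure $i$ on $z^\perp$ and $-i$ on $z$. This turns $\C^3/\mathbb Z[\zeta]^3$ into an abelian threefold $A_z$, on which multiplication by $\zeta$ has eigenvalues $\zeta,\zeta,\zeta^2$. The lines $z$ form a two-dimensional complex ball (see \cite[Chapter 9]{BL}).

A stable elliptic curve with eigenvalue $\zeta$ exists exactly when $z$ is orthogonal to a nonzero lattice vector. Hence the cones over $A_z/\langle\zeta\rangle$ fail to be Brian\c con--Skoda rings exactly along a countable dense union of discs, whose complement is dense too. Yet by \eqref{identify}, the higher cohomology of the structure sheaf of a resolution is the same for all $z$: it is $\C^2$ in degree two and zero otherwise.
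\end{remark}

The ruled surface $V$ and the line bundle $H$ of Theorem~\ref{ruled} make sense over every algebraically closed field.

\begin{proposition}\label{charp}
Over an algebraically closed field of characteristic $p>0$, the cone over $(V,H)$ fails $\BS_2$.
\end{proposition}

\begin{proof}
Choose local bases $s,t_i$ of $\cF$ with $t_j=t_i+\xi_{ij}s$. The cocycle $(\xi_{ij})$ spans $H^1(W,\cO_W)$. So, on an affine cover, $\xi_{ij}^p-c\,\xi_{ij}=g_j-g_i$ for a constant $c$ and local functions $g_i$. The local sections
\[
t_i^p-c\,t_is^{p-1}-g_is^p
\]
then glue to a section $\sigma$ of $\Sym^p\cF$, that is, of $H^p\otimes q^*\mathcal N^{-p}$. It has no zeros on the curve $T=\{s=0\}$, which maps isomorphically to $W$. Now apply Proposition~\ref{negative} with $B=W$ and $M=\mathcal N^p$.
\end{proof}

Taking $W$ and $\mathcal N$ defined over $\mathbb Q$, we obtain a Brian\c con--Skoda ring of characteristic zero whose reductions modulo all but finitely many primes are not Brian\c con--Skoda rings.

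\end{document}
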